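\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,euscript}
\usepackage{fullpage}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gam}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\EuScript F}
\newcommand{\cH}{\EuScript H}
\newcommand{\cL}{\EuScript L}
\newcommand{\cP}{\EuScript P}
\newcommand{\bF}{\mathbf F}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Bundle gerbes and logarithms of holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
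In this paper, we give a short proof of the theorem of Bouwknegt, Mathai and
Wu that the {\em index bundle gerbe} of a family of Dirac operators on the
circle is isomorphic to the {\em caloron bundle gerbe}.
A spectral cut selects a logarithm of the holonomy, and hence a frame in which
the spectral splitting is exactly the Fourier splitting.
The isomorphism is then given by a change of frame.
It is explicit and depends on no choices.
\end{abstract}

\maketitle

\section{Introduction}

Given a principal $G$-bundle with connection over $S^1\times X$ and a unitary
representation of $G$, one can form two bundles of projective Fock spaces
over $X$.
The first, $\PP(\cF)$, is glued together from the spectral subspaces of the
Dirac operators $D_x$ on the circles $S^1\times\{x\}$.
It goes back to Segal~\cite{S}, and the corresponding gerbe was studied by
Carey-Mickelsson-Murray~\cite{CMM1,CMM2} and Lott~\cite{L}.
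The second, $\PP(\cF^\rho)$, is associated to the loop group bundle of
Murray-Stevenson~\cite{MS} by the fermionic representation of $LG$.
Bouwknegt-Mathai-Wu made these into the {\em index bundle gerbe} and the
{\em caloron bundle gerbe}.
Their main result, Theorem~4.1 of~\cite{BMW}, says that the two projective
bundles are isomorphic, and so are the two bundle gerbes.

Two arguments are given in~\cite{BMW}.
One compares Dixmier-Douady classes by index theory, and assumes that
$H^3(X,\ZZ)$ has no torsion.
The other compares the representations of $LG$ attached to different cuts in
the Fourier modes, by computing with normally ordered generators and passing
from the Lie algebra to the group.
It also requires a passage from the spectral subspaces of $D_x$ to the
Fourier subspaces, which is left implicit there.
The usual way to make this passage is to show that the two projections differ
by a Hilbert-Schmidt operator, to control this operator as $x$ varies, and
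to apply the equivalence criterion for Fock representations in families.
For this circle of ideas, see Carey-Mickelsson-Murray~\cite[Sect.~5]{CMM2},
Alekseev-Meinrenken~\cite[Sect.~4]{AM} and Kristel-Waldorf~\cite{KW}.
Hekmati-Murray-Stevenson-Vozzo~\cite{HMSV} obtain a related stable isomorphism
in all odd dimensions.

In this paper, we choose the frame along the circle so that the two
projections are {\em equal}.
This takes only the logarithm of a unitary matrix.
Any other frame differs from this one by a loop of unitary matrices, and the
action of that loop on Fock space is the desired isomorphism.
We need no normal ordering, no estimate on spectral projections, no index
theorem and no classification of projective bundles.
The one result that we quote is the existence of the fermionic representation
of the loop group, which is used in~\cite{BMW} to define $\PP(\cF^\rho)$ and
makes no reference to the operators $D_x$.

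The frame itself is the classical one of Floquet theory.
The closest earlier use of it that we know is by Mickelsson~\cite[Sect.~1]{Mi},
who trivializes the path fibration of $SU(n)$ locally by logarithms and reads
off the Dirac spectrum from them; for the identification of the Dirac gerbe
with the loop group gerbe he appeals to~\cite{CM}.
The same description of the eigenvectors appears in the work of
Morava~\cite{Mo} and underlies the polynomial loop bundles of Stacey~\cite{St}.
It is also standard to recognize a map of Fock spaces by its effect on
creation operators~\cite{SS,Wa}.
Our contribution is to use the Floquet frames as charts for the Fock bundle,
and to observe that the theorem then follows directly.

The paper is arranged as follows.
In Section~\ref{sect:index}, we recall the index bundle gerbe and check that
its gluing maps commute with the creation operators.
In Section~\ref{sect:caloron}, we recall the caloron bundle gerbe.
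Section~\ref{sect:comparison} contains the construction of the frames and of
the isomorphism, which is stated as Theorem~\ref{main}.
Some consequences are collected in the last section.

\section{Fock spaces and the index bundle gerbe}\label{sect:index}

We work throughout with the following data.
\medskip

\noindent{\bf Basic setup}:\\
{\em $G$ is a compact connected Lie group, $\rho\colon G\to U(V)$ is a finite
dimensional unitary representation, $X$ is a manifold and $P\to S^1\times X$
is a principal $G$-bundle, where $S^1=\RR/2\pi\ZZ$.
The bundle $E=P\times_GV$ carries a unitary connection $\nabla$, for instance
one induced from $P$.}
\medskip

The spaces $\cH_x=L^2(S^1\times\{x\},E)$ form a Hilbert bundle $\cH\to X$, and
the Dirac operator on $\cH_x$ is
$D_x=-i\nabla_{\partial/\partial\theta}$.\footnote{The other spin structure on
$S^1$ gives $D_x+\frac12$, which is of the same form for another unitary
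connection.}
The model fibre is $\bH=L^2(S^1,V)=\bH^+\oplus\bH^-$, where $\bH^+$ and $\bH^-$
are the closed spans of the modes $e^{in\theta}v$ with $n\ge0$ and $n<0$,
respectively.
As usual for Fock bundles, unitary groups of Hilbert spaces have the strong
operator topology and projective unitary groups have the quotient topology.

\subsection{Implementers}\label{sect:impl}

The Fock space of a Hilbert space with an orthogonal splitting
$H=H^+\oplus H^-$ is the completed exterior algebra
$F=\ext(H^+\oplus\overline{H^-})$.
That of $\bH$ is denoted by $\bF_0$.
Write $\eps(v)$ for left exterior multiplication by $v$ and
$\iota(v)=\eps(v)^*$ for contraction.
The creation operators on $F$ are
$$ \psi(f)=\eps(f^+)+\iota(\overline{f^-}),\qquad f=f^++f^-\in H. $$
Let $H'$ be another split Hilbert space, with Fock space $F'$, and let
$u\colon H\to H'$ be unitary.
A unitary map $T\colon F\to F'$ {\em implements} $u$ if
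$$ T\psi(f)=\psi(uf)T\qquad\text{for all }f\in H. $$
For example, if $uH^\pm=H'^\pm$, then the induced map $\ext u$ of exterior
algebras implements $u$.

An implementer is unique up to a phase.
Indeed, if $T$ and $T'$ both implement $u$, then the unitary $C=T^{-1}T'$
commutes with every $\psi(f)$ and its adjoint, hence with every $\eps(v)$ and
$\iota(v)$.
So $C1$ is killed by all contractions and is a multiple of $1$.
Since $1$ generates a dense subspace under the $\eps(v)$, the operator $C$ is
a scalar.

Thus an implementable $u$ determines a map $\sig(u)\colon\PP(F)\to\PP(F')$.
A product of implementers implements the product, so
\begin{equation}\label{mult}
\sig(u'u)=\sig(u')\,\sig(u)
\end{equation}
whenever the right hand side is defined.

\subsection{Spectral cuts and Hodge duality}\label{sect:hodge}

For $\lam\in\QQ$, let $U_\lam\subset X$ be the open set on which
$\lam\notin\spec(D_x)$.
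For $x\in U_\lam$, the eigenvalues above and below $\lam$ give a splitting
$\cH_x=\cH^+_{\lam,x}\oplus\cH^-_{\lam,x}$, with Fock space $\cF_{\lam,x}$.
These spaces form a bundle $\cF_\lam\to U_\lam$.
Its charts are the maps $\ext u_x\colon\bF_0\to\cF_{\lam,x}$, where
$u_x\colon\bH\to\cH_x$ is any local unitary trivialization of $\cH$ that takes
$\bH^\pm$ onto $\cH^\pm_{\lam,x}$.

Let $\lam<\mu$ and $x\in U_\lam\cap U_\mu$.
Put $K=\cH^+_{\lam,x}\cap\cH^-_{\mu,x}$, which has finite dimension, and
$R=\cH^+_{\mu,x}\oplus\overline{\cH^-_{\lam,x}}$.
Then
$$ \cF_{\mu,x}=\ext(R\oplus\overline K),\qquad\cF_{\lam,x}=\ext(R\oplus K). $$
A unit vector $\omega\in\det K$ gives the Hodge duality map
$$ *\colon\ext\overline K\to\ext K,\qquad
*(\bar k_1\wedge\dots\wedge\bar k_p)=\iota(k_1)\cdots\iota(k_p)\,\omega. $$
It is unitary, since it sends each monomial in an orthonormal basis to the
complementary monomial, up to a phase.
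Hence so is
$$ J\colon\cF_{\mu,x}\to\cF_{\lam,x},\qquad
J(r\wedge c)=r\wedge{*c}\qquad(r\in\ext R,\ c\in\ext\overline K). $$
The map $\PP(J)$ does not depend on $\omega$.
The bundle $\PP(\cF)\to X$ of~\cite[Sect.~2]{BMW} is obtained by gluing the
$\PP(\cF_\lam)$ with these maps.

The {\em index bundle gerbe} is the hermitian line bundle
$\cL\to\PP(\cF)^{[2]}$ whose fibre at a pair of lines
$\ell_1,\ell_2\subset\cF_{\lam,x}$ is
$\ell_1^*\otimes\ell_2=\Hom(\ell_1,\ell_2)$.
The fibres for two cuts are identified by $\phi\mapsto J\phi J^{-1}$, and the
bundle gerbe product is composition of maps.

We now compare $J$ with the creation operators.
If $f\perp K$, then $\psi(f)$ acts only on the factor $r$, by the same formula
in both Fock spaces, so $J\psi(f)=\psi(f)J$.
If $f\in K$, then $\psi(f)$ is $\iota(\bar f)$ on $\cF_{\mu,x}$ and $\eps(f)$
on $\cF_{\lam,x}$.
By definition ${*}\,\eps(\bar f)=\iota(f)\,{*}$, and taking adjoints gives
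${*}\,\iota(\bar f)=\eps(f)\,{*}$.
So for homogeneous $r$,
$$ J\,\iota(\bar f)(r\wedge c)=(-1)^{\deg r}\,r\wedge{*}\,\iota(\bar f)c
=(-1)^{\deg r}\,r\wedge\eps(f)\,{*c}=\eps(f)\,J(r\wedge c). $$
This proves the following.

\begin{proposition}\label{glue}
The gluing map $J\colon\cF_{\mu,x}\to\cF_{\lam,x}$ implements the identity
of $\cH_x$.
\end{proposition}

\section{Loop groups and the caloron bundle gerbe}\label{sect:caloron}

The group $LU(V)$ of smooth loops acts on $\bH$ by multiplication.
The definition of the caloron bundle gerbe rests on the fermionic, or
Shale-Stinespring, representation of this group
(see~\cite[Chs.~6 and~10]{PS} or~\cite[Sects.~3 and~4]{Wa}):
\medskip

\noindent{\em Every $g\in LU(V)$ is implementable on $\bF_0$, and
$\sig\colon LU(V)\to PU(\bF_0)$ is continuous for the $C^\infty$ topology
on $LU(V)$.}
\medskip

\noindent
For $\gam\in LG$, one sets $\tilde\rho(\gam)=\rho\circ\gam\in LU(V)$ and
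$\hat\rho_0(\gam)=\sig(\tilde\rho(\gam))$.

Let $Q\to X$ be the principal $LG$-bundle whose fibre $Q_x$ consists of the
smooth sections of $P$ over $S^1\times\{x\}$.
A section of $Q$ over $U\subset X$ is a smooth section of $P$ over
$S^1\times U$; one exists when $U$ is a ball, because $G$ is connected.
Put
$$ \PP(\cF^\rho)=Q\times_{LG}\PP(\bF_0),\qquad
[q\gam,\ell]=[q,\hat\rho_0(\gam)\ell]. $$
Let $\bL$ be the tautological line bundle over $\PP(\bF_0)$.
The fibre of $\bL^*\boxtimes\bL$ at $(\ell_1,\ell_2)$ is $\Hom(\ell_1,\ell_2)$.
A unitary $S$ of $\bF_0$ acts on this bundle by $\phi\mapsto S\phi S^{-1}$.
Phases cancel, so this is a continuous action of $PU(\bF_0)$, and hence of $LG$.
The {\em caloron bundle gerbe} is
$$ \cL^\rho=Q\times_{LG}(\bL^*\boxtimes\bL)\longrightarrow
Q\times_{LG}\big(\PP(\bF_0)\times\PP(\bF_0)\big)=\PP(\cF^\rho)^{[2]}, $$
again with composition as its product.\footnote{This is the bundle described
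by local data in~\cite[Sect.~3.2]{BMW}.
It is also written there as
$\cP^Q\times_{\widehat{LG}\times\widehat{LG}}(\bL\boxtimes\bL)$, where the
first $\bL$ is to be dualized, as it is in the local description.
Here $\cP^Q$ consists of the triples $(q,q\gam,\hat\gam)$ with $\hat\gam$ a
lift of $\gam$ to the central extension $\widehat{LG}$.
Every orbit in $\cP^Q$ contains a triple $(q,q,1)$, and only diagonal elements
relate two such triples, so the quotient is our $\cL^\rho$.}

By a {\em frame} at $x$ we mean a smooth unitary trivialization
$u(\theta)\colon V\to E_{(\theta,x)}$, $\theta\in S^1$.
We regard it as a unitary map $u\colon\bH\to\cH_x$.
A family of frames that is smooth in $(\theta,x)$ is a local trivialization
of $\cH$, and any two frames at $x$ differ by an element of $LU(V)$.
Each $q\in Q_x$ gives a frame $\tilde q$, defined by
$\tilde q(\theta)v=[q(\theta),v]$, and
\begin{equation}\label{equiv}
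\widetilde{q\gam}=\tilde q\,\tilde\rho(\gam),\qquad\gam\in LG.
\end{equation}

\section{Comparison of the two bundle gerbes}\label{sect:comparison}

\subsection{Logarithms of the holonomy and adapted frames}\label{sect:log}

Call a frame $u$ at $x\in U_\lam$ {\em adapted to $\lam$} if
$u\bH^\pm=\cH^\pm_{\lam,x}$.
We construct such frames over any ball $U\subset U_\lam$.

Choose unitary maps $\tau_x(0)\colon V\to E_{(0,x)}$, smooth in $x\in U$, and
extend them by parallel transport to $\tau_x(\theta)\colon V\to E_{(\theta,x)}$
for $\theta\in\RR$.
Then $\tau_x(\theta+2\pi)=\tau_x(\theta)h_x$, where $h_x\in U(V)$ is the
holonomy, and both $\tau$ and $h$ are smooth.
Let $B_x$ be the unique hermitian operator on $V$ with
$e^{-2\pi iB_x}=h_x$ and $\spec(B_x)\subset[\lam,\lam+1)$.
Then
\begin{equation}\label{floquet}
u_x(\theta)=\tau_x(\theta)\,e^{i\theta B_x}
\end{equation}
is $2\pi$-periodic, so it is a frame.
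If $v$ is an eigenvector of $B_x$ with eigenvalue $b$, then
$$ u_x(e^{in\theta}v)=e^{i(n+b)\theta}\,\tau_x(\theta)v, $$
which is an eigenvector of $D_x$ with eigenvalue $n+b$, since
$\tau_x(\theta)v$ is parallel.
The case $n=0$ shows that $b\ne\lam$.
So $\lam<b<\lam+1$, and therefore
$$ n+b>\lam\quad\text{if }n\ge0,\qquad n+b<\lam\quad\text{if }n<0. $$
Thus $u_x\bH^\pm\subset\cH^\pm_{\lam,x}$, and both inclusions are equalities
because $u_x\bH=\cH_x$.

We have also seen that $e^{-2\pi i\lam}$ is not an eigenvalue of $h_x$ for
any $x\in U$.
Hence $B_x=\frac i{2\pi}\log h_x$ for one fixed holomorphic branch of the
logarithm, cut along the ray through $e^{-2\pi i\lam}$.
By the Cauchy integral formula, $B_x$ is smooth in $x$.
We record the outcome.

\begin{proposition}\label{frames}
Over every ball in $U_\lam$, formula~\eqref{floquet} defines a smooth family
of frames adapted to $\lam$.
In particular, $\ext u_x\colon\bF_0\to\cF_{\lam,x}$ is a chart of $\cF_\lam$.
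\end{proposition}

\subsection{The isomorphism}\label{sect:isom}

Let $x\in U_\lam$ and $q\in Q_x$.
Take a frame $u$ at $x$ adapted to $\lam$, and write $\tilde q=ug$ with
$g\in LU(V)$.
Both factors are implementable, when $\cH_x$ is split at $\lam$.
Hence $\tilde q$ is implementable, and it determines a map
\begin{equation}\label{formula}
\sig_\lam(\tilde q)=\PP(\ext u)\circ\sig(g)\colon
\PP(\bF_0)\longrightarrow\PP(\cF_{\lam,x}),
\end{equation}
where the subscript records the splitting of $\cH_x$.
By the uniqueness of implementers, this map does not depend on $u$.
Applying~\eqref{mult} to~\eqref{equiv} and to Proposition~\ref{glue}, we get
\begin{equation}\label{two}
\sig_\lam(\widetilde{q\gam})=\sig_\lam(\tilde q)\circ\hat\rho_0(\gam),\qquad
\sig_\lam(\tilde q)=\PP(J)\circ\sig_\mu(\tilde q),
\end{equation}
the second whenever $\lam<\mu$ and $x\in U_\lam\cap U_\mu$.

Now let $T\colon\bF_0\to\cF_{\lam,x}$ implement $\tilde q$, and define
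\begin{align*}
\Theta&\colon\PP(\cF^\rho)\to\PP(\cF),&[q,\ell]&\mapsto T\ell,\\
\tilde\Theta&\colon\cL^\rho\to\cL,&[q,\phi]&\mapsto T\phi T^{-1}.
\end{align*}
Neither formula sees the phase of $T$, so both depend only on
$\sig_\lam(\tilde q)$.
By the first identity in~\eqref{two} they respect the relations defining the
associated bundles, and by the second they are independent of the cut.
The map $\tilde\Theta$ sends $\Hom(\ell_1,\ell_2)$ unitarily onto
$\Hom(T\ell_1,T\ell_2)$.
So it covers $\Theta^{[2]}$, and it preserves the bundle gerbe products because
conjugation preserves composition.

It remains to check continuity.
Over a ball in $U_\lam$, trivialize $\PP(\cF^\rho)$ and $\cL^\rho$ by a section
$q_x$ of $Q$, and trivialize $\PP(\cF)$ and $\cL$ by the chart $\ext u_x$ of
Proposition~\ref{frames}.
The loop $g_x=u_x^{-1}\tilde q_x$ is smooth in $(\theta,x)$, so
$x\mapsto\sig(g_x)^{\pm1}\in PU(\bF_0)$ is continuous.
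By~\eqref{formula}, $\Theta$ and $\tilde\Theta$ are given in these charts by
the action of $\sig(g_x)$ on $\PP(\bF_0)$ and on $\bL^*\boxtimes\bL$.
Hence they and their inverses are continuous.

This completes the proof of the theorem of Bouwknegt-Mathai-Wu.

\begin{thm}[{\cite[Theorem~4.1]{BMW}}]\label{main}
In the {\bf Basic setup}, $\Theta$ is an isomorphism of bundles of projective
Hilbert spaces over $X$,
$$ \PP(\cF^\rho)=Q\times_{\hat\rho_0}\PP(\bF_0)\;\cong\;\PP(\cF), $$
and $(\Theta,\tilde\Theta)$ is an isomorphism from the caloron bundle gerbe
$(\PP(\cF^\rho),\cL^\rho)$ to the index bundle gerbe $(\PP(\cF),\cL)$ of the
family $\{D_x\}$.
\end{thm}

\section{Conclusions and outlook}

We have obtained the isomorphism of the two bundle gerbes from a change of
frame along the circle.
It is an isomorphism in the strict sense, and no condition on $H^3(X,\ZZ)$ is
needed.
It is characterized by the requirement that $T$ implement $\tilde q$, so it is
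compatible with pull-backs and with automorphisms of $P$ that preserve the
connection.
The group $G$ need not be simple or simply-connected.
In particular, Theorem~\ref{main} applies as it stands to the adjoint group,
which is the structure group of the universal bundles over the moduli spaces
in~\cite[Sect.~5]{BMW}.

The adapted frames need not come from $Q$.
For the trivial connection and $\lam=\frac12$, for example,
formula~\eqref{floquet} gives $u(\theta)=e^{i\theta}\,\mathrm{id}_V$, which is
not a loop in $SU(V)$.
It is by allowing all unitary frames that we can make the two splittings agree.

These frames also give the transition functions of $\PP(\cF)$ in closed form.
Suppose $\lam<\mu<\lam+1$, and use the same $\tau_x$ for both cuts.
Moving the cut from $\lam$ to $\mu$ replaces $B_x$ by $B_x+\Pi_x$, where $\Pi_x$
is the spectral projection of $B_x$ for the interval $(\lam,\mu)$.
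So it replaces $u_x$ by $u_xe^{i\theta\Pi_x}$, and by Proposition~\ref{glue}
the transition function is $\sig(e^{i\theta\Pi_x})$.
It would be interesting to use these functions to express the connection and
curving of~\cite{MS} directly in terms of spectral data.

\end{document}
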